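\documentclass[a4paper,12pt]{article}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Pt}{\mathfrak{Pt}}
\newcommand{\Hpt}{\mathfrak{Hpt}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Desc}{\mathrm{Desc}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\TT}{\mathbb{T}}

\title{From Priestley duality to descent\\ for intuitionistic theories}
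\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a Heyting functor between Heyting pretoposes is an effective descent morphism if and only if it is conservative; this settles the intuitionistic case of Pitts' descent problem. The proof rests on a first-order version of the pullback square which underlies Priestley duality. As an application, we obtain a definability theorem for sorts in intuitionistic first-order logic.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we prove the descent theorem for intuitionistic first-order logic: every conservative Heyting functor $f:\A\to\B$ between small Heyting pretoposes identifies $\A$ with the category of objects of $\B$ equipped with descent data (Theorem \ref{main}). In logical terms, suppose that a sort of an intuitionistic theory depends only on a given part of the signature, up to a definable and transitive system of bijections. Then this sort is a definable quotient of a finite sum of sets definable over that part of the signature (Theorem \ref{definability}).

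Our starting point is Caramello's analysis of Priestley duality \cite{Car}. There a partially ordered structure is embedded in a free Boolean algebra, built by Morleyization, and is recovered from it by an invariance condition which takes the form of a pullback square. The structures in question are propositional theories. The underlying problem, that of reconstructing a theory from a conservative extension of it, makes sense for arbitrary first-order theories. One then has to recover sorts as well as propositions, so that invariance is no longer a property but a structure, namely a descent datum.

Joyal and Tierney \cite{JT} showed that open surjections of Grothendieck toposes are effective descent morphisms. Pitts applied the theory of open maps to prove interpolation and conceptual completeness theorems for intuitionistic logic \cite{P83,P89}, and conjectured that finitary logic has descent theorems of its own (cf.\ \cite{BB} for the history). For coherent logic, where descent must be understood in a lax sense, this was proved by Zawadowski \cite{Zaw}; for classical logic it was proved by Makkai \cite{Mak}. Shorter proofs were later found by Ballard and Boshuck \cite{BB} and, in the coherent case, by Moerdijk and Vermeulen \cite{MV}. To the best of our knowledge, the intuitionistic case has remained open. It is not an instance of the coherent one, since an intuitionistic descent datum is a formula in which two copies of a language may be mixed under arbitrarily nested implications and universal quantifiers.

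We follow Pitts in passing from a pretopos $\A$ to its topos of filters $\Phi\A$, where the Joyal--Tierney theorem is available. Two things must then be shown. The first is that the object of $\Phi\A$ obtained by descent lies in $\A$. This follows from a first-order version of the Priestley square, which we prove by a compactness argument of the kind used in \cite{P89}. The second is that the descent datum with which we started is the canonical one. Here the difficulty is that the passage to toposes loses information, since the relevant pullback of toposes validates intuitionistically unprovable formulae. We recover the lost information by comparing two arbitrary copies of the language with a third copy which is independent of both.

The paper is organized as follows. In section \ref{free} we describe descent data in terms of freely generated pretoposes. In section \ref{look} we recall the topos of filters and establish the first-order Priestley square. In section \ref{descent} we prove the descent theorem and give its logical interpretation. Section \ref{ex} contains examples which illustrate the role of the hypotheses and of the two steps of the proof.

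\section{Free structures and descent data}\label{free}

Let us begin by fixing the categories of theories with which we shall work.

\subsection{Pretoposes and syntactic categories}\label{syn}

A \emph{pretopos} is a coherent category with disjoint finite coproducts and effective equivalence relations. It is a \emph{Heyting pretopos} if, for every arrow $a$, the inverse image map $a^{-1}$ on subobjects has a right adjoint $\forall_{a}$. A \emph{Heyting functor} is a coherent functor which preserves these right adjoints, and hence also implications. Every Grothendieck topos is a Heyting pretopos.

We denote by $\Pt$ the $2$-category of pretoposes and coherent functors, and by $\Hpt$ that of Heyting pretoposes and Heyting functors. In both cases the $2$-cells are the natural isomorphisms. The letter $\K$ will stand for either of them, and the arrows of $\K$ will be called \emph{admissible} functors.

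A coherent functor is \emph{conservative} if it reflects isomorphisms, or equivalently if it reflects inclusions between subobjects. Such a functor is faithful.

Every many-sorted coherent (resp.\ intuitionistic first-order) theory $\TT$ has a small \emph{syntactic pretopos} (resp.\ \emph{syntactic Heyting pretopos}). The admissible functors from it to any $\E$ in $\K$ correspond, up to equivalence, to the models of $\TT$ in $\E$. It is obtained by adjoining finite coproducts and quotients to the syntactic category of $\TT$. In particular, each of its objects is covered by finitely many definable sets, and every subobject of a definable set is definable. Every small object of $\K$ arises in this way (cf.\ \cite{El} and \cite{P89}).

\subsection{Cokernel pairs and descent data}

Let $f:\A\to\B$ be an admissible functor between small objects of $\K$.

\begin{definition}
A \emph{pair} in an object $\E$ of $\K$ is a triple $(u,v,\sigma)$, where $u,v:\B\to\E$ are admissible functors and $\sigma:uf\to vf$ is a natural isomorphism. An \emph{isomorphism of pairs} $(u,v,\sigma)\to(u',v',\sigma')$ consists of natural isomorphisms $\lambda:u\to u'$ and $\mu:v\to v'$ such that $\sigma'\circ\lambda f=\mu f\circ\sigma$.
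\end{definition}

Pairs are the models of a theory, obtained by amalgamating two copies of the theory of $\B$ over that of $\A$. There is therefore a small object $\B_{2}$ of $\K$ with a universal pair $(i_{0},i_{1},\iota)$: composition with it is an equivalence between the groupoid of admissible functors $\B_{2}\to\E$ and the groupoid of pairs in $\E$. This is the \emph{cokernel pair} of $f$ in $\K$. In the same way there is a small $\B_{3}$ classifying two consecutive pairs $(u,v,\sigma)$, $(v,w,\tau)$.

Let $\delta:\B_{2}\to\B$ classify the pair $(1,1,1)$. Let $i_{01},i_{12},i_{02}:\B_{2}\to\B_{3}$ classify the two universal pairs in $\B_{3}$ and their composite $(u,w,\tau\circ\sigma)$.

\begin{definition}
A \emph{descent datum} on an object $X$ of $\B$ is an arrow $\theta:i_{0}X\to i_{1}X$ in $\B_{2}$ such that, modulo the canonical isomorphisms,
\[
\delta\theta=1_{X}\qquad\text{and}\qquad i_{12}\theta\circ i_{01}\theta=i_{02}\theta .
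\]
A morphism $(X,\theta)\to(X',\theta')$ is an arrow $g:X\to X'$ with $\theta'\circ i_{0}g=i_{1}g\circ\theta$. We denote the resulting category by $\Desc_{\K}(f)$.

For $Y$ in $\A$, the object $fY$ carries the \emph{canonical} descent datum $\iota_{Y}$. We say that $f$ is an \emph{effective descent morphism} in $\K$ if the \emph{comparison functor}
\[
\A\to\Desc_{\K}(f),\qquad Y\mapsto(fY,\iota_{Y}),
\]
is an equivalence.
\end{definition}

It is convenient to regard a descent datum as something which can be evaluated at every pair.

\begin{lemma}\label{family}
A descent datum $\theta$ on $X$ determines isomorphisms
\[
\theta(u,v,\sigma):uX\to vX,
\]
one for each pair in each object of $\K$, such that $\theta(i_{0},i_{1},\iota)=\theta$ and:
\begin{enumerate}[(i)]
\item $\theta(u',v',\sigma')\circ\lambda_{X}=\mu_{X}\circ\theta(u,v,\sigma)$ for every isomorphism of pairs $(\lambda,\mu)$;
\item $\theta(ku,kv,k\sigma)=k\,\theta(u,v,\sigma)$ for every admissible functor $k$;
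\item $\theta(v,w,\tau)\circ\theta(u,v,\sigma)=\theta(u,w,\tau\circ\sigma)$.
\end{enumerate}
Morphisms of descent data commute with these isomorphisms, and the value at $(u,v,\sigma)$ of the canonical datum on $fY$ is $\sigma_{Y}$.
\end{lemma}

\begin{proof}
Given a pair $(u,v,\sigma)$ in $\E$, choose an admissible $k:\B_{2}\to\E$ and an isomorphism of pairs $(\lambda,\mu):(ki_{0},ki_{1},k\iota)\to(u,v,\sigma)$, and set
\[
\theta(u,v,\sigma)=\mu_{X}\circ k\theta\circ\lambda_{X}^{-1}.
\]
Two such choices differ by a natural isomorphism $k\to k'$ compatible with the isomorphisms of pairs, and its naturality at $\theta$ shows that they give the same arrow. Properties (i) and (ii) and the last sentence follow at once.

Property (iii) is the image of the second condition on $\theta$ under a functor $\B_{3}\to\E$ classifying the two pairs. The first condition and (ii) give $\theta(u,u,1)=1$. Hence, by (iii), $\theta(v,u,\sigma^{-1})$ is inverse to $\theta(u,v,\sigma)$.
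\end{proof}

\section{A first-order look at Priestley duality}\label{look}

In this section we lift the pullback square of \cite{Car} from lattices to pretoposes. The role of the upper sets of a Priestley space will be played by the objects of Pitts' topos of filters, which we recall first.

\subsection{The topos of filters}\label{filters}

Let $\A$ be a small pretopos. The \emph{category of filters} $\Lambda\A$ has as objects the pairs $(U,F)$, where $U$ is an object of $\A$ and $F$ is a (possibly improper) filter of $\Sub(U)$; we often write just $F$. An arrow $(U,F)\to(U',F')$ is represented by an arrow $a:V\to U'$ of $\A$, with $V\in F$, such that $a^{-1}(V')\in F$ for all $V'\in F'$. Two representatives are identified if they agree on a member of $F$.

We shall use the following standard facts (cf.\ \cite{P83}, \cite{P89} and \cite{Butz}).
\begin{enumerate}[(a)]
\item $\Lambda\A$ is a coherent category with disjoint finite coproducts, and the functor $\A\to\Lambda\A$ sending $U$ to $(U,\{U\})$ is coherent, full and faithful.

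\item The subobjects of $(U,F)$ are the filters $G\supseteq F$, ordered by reverse inclusion.

\item Let $a:V_{0}\to U'$ represent an arrow $(U,F)\to(U',F')$. The inverse image of a subobject $G'$ is generated by $F$ and the $a^{-1}(V')$ for $V'\in G'$. The image of the arrow is generated by the $a(V)$ for $V\in F$, $V\leq V_{0}$. Its kernel pair is generated by the $K\wedge(V\times V)$ for $V\in F$, where $K$ is the kernel pair of $a$ in $\A$.

\item A coherent functor $f:\A\to\B$ induces a coherent functor $\Lambda f$ sending $(U,F)$ to $(fU,fF)$, where $fF$ is the filter generated by the $fV$ for $V\in F$.
\end{enumerate}

The \emph{topos of filters} $\Phi\A$ is the topos of sheaves on $\Lambda\A$ for the coherent topology. We identify the objects of $\Lambda\A$ with the sheaves which they represent. As for any coherent site, this embedding is coherent, full and faithful. Moreover, every subobject of a representable sheaf is a directed union of representable subobjects, and representable sheaves are \emph{compact}: if one of them is a directed union of subobjects, it is equal to one of these.

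We write $y:\A\to\Phi\A$ for the composite embedding. A coherent functor $f:\A\to\B$ induces a geometric morphism $\Phi f:\Phi\B\to\Phi\A$ whose inverse image extends $\Lambda f$, so that we may identify $(\Phi f)^{\ast}y$ with $yf$. This construction is pseudofunctorial and also acts on natural isomorphisms.

Recall that a geometric morphism $p:\F\to\E$ is \emph{open} if the maps $p^{\ast}:\Sub(Z)\to\Sub(p^{\ast}Z)$ have left adjoints which are natural in $Z$. It suffices to check this for $Z$ ranging over a site of definition of $\E$, and it is equivalent to $p^{\ast}$ being a Heyting functor (cf.\ section C3.1 of \cite{El}). The next result is due to Pitts \cite{P83}; we include the proof for completeness.

\begin{proposition}\label{pitts}
Let $f:\A\to\B$ be a coherent functor between small pretoposes.
\begin{enumerate}[(i)]
\item If $f$ is conservative then $\Phi f$ is a surjection, that is, $(\Phi f)^{\ast}$ is conservative.
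\item If $\A$ is a Heyting pretopos then $y:\A\to\Phi\A$ is a Heyting functor.
\item If $f$ is a Heyting functor between Heyting pretoposes then $\Phi f$ is open.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $fG\supseteq fG'$ then for every $V'\in G'$ there is $V\in G$ with $fV\leq fV'$, whence $V\leq V'$ and $V'\in G$. Thus $\Lambda f$ reflects inclusions of subobjects. By compactness, $(\Phi f)^{\ast}$ reflects inclusions between arbitrary subobjects of a representable sheaf. As the representable sheaves generate, it is conservative.

(ii) Let $a:U'\to U$ be an arrow of $\A$ and let $V'\leq U'$. The inverse image of a representable subobject $G$ of $yU$ is contained in $yV'$ if and only if $a^{-1}(V)\leq V'$ for some $V\in G$. This says that $\forall_{a}V'\in G$, that is, that $G$ is contained in $y(\forall_{a}V')$.

(iii) For $(U,F)$ in $\Lambda\A$ and a filter $H\supseteq fF$, put
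\[
f_{!}H=\{V\leq U \mid fV\in H\}.
\]
Then $H\supseteq fG$ if and only if $f_{!}H\supseteq G$. So $f_{!}$ is left adjoint to $\Lambda f$ on representable subobjects, and it extends by directed unions to a left adjoint on all subobjects.

To check naturality, take an arrow $(U',F')\to(U,F)$. After shrinking $U'$ we may represent it by an arrow $a:U'\to U$. We must show that $f_{!}((fa)^{-1}H)=a^{-1}(f_{!}H)$. Clearly the first filter contains the second. Conversely, if $W'$ belongs to the first then
\[
(fa)^{-1}(W)\wedge fV'\leq fW'
\]
for some $W\in H$ and $V'\in F'$. Put $V=\forall_{a}(V'\Rightarrow W')$. Since $f$ is a Heyting functor, $W\leq fV$, so that $V\in f_{!}H$. Moreover $a^{-1}(V)\wedge V'\leq W'$. Hence $W'$ belongs to the second filter.
\end{proof}

\subsection{Review of the Priestley square}

Let $D$ be a bounded distributive lattice, $X_{D}$ its Priestley space \cite{Pri} and $B_{D}$ the Boolean algebra of clopen subsets of $X_{D}$, which is free on $D$. Priestley duality identifies $D$ with the lattice of clopen upper sets. In other words, the square of inclusions
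\[
\xymatrix{
D \ar[d]\ar[rr] & & B_{D}\ar[d]\\
\mathrm{Upp}(X_{D})\ar[rr] & & \mathcal{P}(X_{D})}
\]
is a pullback. In section 3.3 of \cite{Car} the corresponding square of frames of open sets is taken as the basis of a topos-theoretic interpretation of the duality.

The filters of $D$ correspond to the closed upper sets of $X_{D}$, and every upper set is a directed union of closed upper sets. The bottom row may therefore be replaced by the map between the frames of ideals of filters of $D$ and of $B_{D}$. In this form the square has a first-order counterpart.

\subsection{The first-order square}

The following theorem applies to an arbitrary conservative extension, and not only to the free Boolean one.

\begin{theorem}\label{square}
Let $f:\A\to\B$ be a conservative coherent functor between small pretoposes, and let $p=\Phi f$. If $Z$ is an object of $\Phi\A$ such that $p^{\ast}Z\cong yX$ for some $X$ in $\B$, then $Z\cong yY$ for some $Y$ in $\A$. Consequently the square
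\[
\xymatrix{
\A \ar[d]_{y}\ar[rr]^{f} & & \B\ar[d]^{y}\\
\Phi\A\ar[rr]^{p^{\ast}} & & \Phi\B}
\]
is a pullback of categories, up to equivalence.
\end{theorem}

\begin{proof}
We identify $p^{\ast}Z$ with $yX$, and we use repeatedly that $p^{\ast}$ is conservative (Proposition \ref{pitts}(i)).

Since finite coproducts of representable sheaves are representable, $Z$ is the directed union of the images of the arrows $e:(U,F)\to Z$ with representable domain. As $yX$ is compact, there is such an $e$ for which $g=p^{\ast}e:fF\to yX$ is an epimorphism. Then $e$ is an epimorphism as well.

Let $R\leq F\times F$ be the kernel pair of $e$. Then $p^{\ast}R$ is the kernel pair of $g$, which is an arrow between representable sheaves; so $p^{\ast}R$ is representable, and hence compact. Now $R$ is a directed union of representable subobjects, so $p^{\ast}R=p^{\ast}G$ for one of them, say $G$. It follows that $R=G$. Thus $Z$ is the quotient of $F$ by a filter $G$ on $U\times U$.

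Every member of $fF$ contains a subobject $fV_{0}$ with $V_{0}\in F$, so we may represent $g$ by an arrow $a:fV_{0}\to X$ of $\B$. Let $K\leq f(U\times U)$ be the kernel pair of $a$. By fact (c) of section \ref{filters}, the filter $fG$ is generated by the subobjects $K\wedge(fV\times fV)$ for $V\in F$. In particular $K\in fG$, so there is $S\in G$ with $fS\leq K$. In turn $fS\in fG$, so there is $V\in F$, which we may take below $V_{0}$, with $K\wedge(fV\times fV)\leq fS$. Setting $E=S\wedge(V\times V)$, we obtain
\[
fE=K\wedge(fV\times fV).
\]
Thus $fE$ is the kernel pair of the restriction of $a$ to $fV$. Since $f$ is conservative, $E$ is an equivalence relation on $V$. Let $Y=V/E$.

The image of $g$ is the whole of $yX$, that is, the filter $\{X\}$. By fact (c) again, $a(fV)=X$. Therefore $a$ induces an isomorphism $fY\cong X$.

Finally, consider the composite $e':F\rightarrowtail yV\twoheadrightarrow yY$. Under the isomorphism just obtained, $p^{\ast}e'$ corresponds to $g$. So $p^{\ast}e'$ is an epimorphism with kernel pair $p^{\ast}R$, and hence $e'$ is an epimorphism with kernel pair $R$. We conclude that $Z\cong yY$.

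The last assertion follows because both functors $y$ are full and faithful.
\end{proof}

\begin{remark}
Take for $\B$ the free Boolean pretopos on $\A$, presented by the Morleyization of the theory of $\A$. The theorem then says that an object of $\Phi\A$ is coherently definable as soon as it becomes definable in classical first-order logic. For subterminal objects this is the Priestley square.
\end{remark}

\section{The descent theorem}\label{descent}

We can now state our main result.

\begin{theorem}\label{main}
Let $f:\A\to\B$ be a Heyting functor between small Heyting pretoposes. Then the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $f$ is conservative;
\item $f$ is an effective descent morphism in $\Hpt$;
\item $f$ is an effective descent morphism in $\Pt$.
\end{enumerate}
\end{theorem}

Conditions (ii) and (iii) refer to different cokernel pairs, but we shall prove them together. Throughout sections \ref{one} and \ref{third}, $f$ is a conservative Heyting functor, $\K$ is either $\Hpt$ or $\Pt$, and $p=\Phi f$. By Proposition \ref{pitts}, $p$ is an open surjection.

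\subsection{Descent at a single pair}\label{one}

Pullbacks of toposes will always be understood in the bicategorical sense. We need the following results of Joyal and Tierney \cite{JT} (cf.\ also sections C3.1 and C5.1 of \cite{El}).

\begin{theorem}[Joyal--Tierney]\label{JT}
\leavevmode
\begin{enumerate}[(i)]
\item Open morphisms and open surjections of Grothendieck toposes are stable under pullback.
\item Let $q:\F\to\E$ be an open surjection, and let $d_{0},d_{1}:\F\times_{\E}\F\to\F$ be the projections. Then $q^{\ast}$ induces an equivalence between $\E$ and the category of objects $W$ of $\F$ equipped with an isomorphism $d_{0}^{\ast}W\to d_{1}^{\ast}W$ which satisfies the cocycle condition in $\F\times_{\E}\F\times_{\E}\F$.
\end{enumerate}
\end{theorem}

The unit condition is usually added in (ii). For an isomorphism it is automatic: the cocycle condition makes its restriction to the diagonal idempotent, and hence the identity.

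Let us form the pullback
\[
\xymatrix{
\cP \ar[d]_{d_{0}}\ar[rr]^{d_{1}} & & \Phi\B\ar[d]^{p}\\
\Phi\B\ar[rr]^{p} & & \Phi\A,}
\]
with its canonical isomorphism $\pi:d_{0}^{\ast}p^{\ast}\to d_{1}^{\ast}p^{\ast}$. Both projections are open, so $d_{0}^{\ast}y$ and $d_{1}^{\ast}y$ are Heyting functors $\B\to\cP$. Hence
\[
\mathbf{p}=(d_{0}^{\ast}y,\;d_{1}^{\ast}y,\;\pi y)
\]
is a pair in $\cP$, for either choice of $\K$.

\begin{definition}
Let $\theta$ be a descent datum on an object of the form $fY$. We say that $\theta$ is \emph{canonical at} a pair $(u,v,\sigma)$ if $\theta(u,v,\sigma)=\sigma_{Y}$.
\end{definition}

\begin{proposition}\label{step1}
The comparison functor $\A\to\Desc_{\K}(f)$ is full and faithful. Moreover, every object of $\Desc_{\K}(f)$ is isomorphic to one of the form $(fY,\theta)$, with $\theta$ canonical at $\mathbf{p}$.
\end{proposition}

\begin{proof}
The comparison functor is faithful because $f$ is. Let $g:fY\to fY'$ commute with the canonical descent data. Evaluating at $\mathbf{p}$, we see that $yg:p^{\ast}yY\to p^{\ast}yY'$ commutes with $\pi$. By Theorem \ref{JT}(ii), $yg$ is the image under $p^{\ast}$ of an arrow $yY\to yY'$. Since both functors $y$ are full and faithful, $g$ is in the image of $f$.

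Now let $\theta$ be a descent datum on $X$, and consider the isomorphism
\[
\theta(\mathbf{p}):d_{0}^{\ast}yX\to d_{1}^{\ast}yX .
\]
Let $\cP_{3}$ be the triple pullback of $p$, with projections $e_{0},e_{1},e_{2}$ to $\Phi\B$, and let $d_{01},d_{12},d_{02}:\cP_{3}\to\cP$ be the projections to pairs of factors. Each $d_{jk}$ is a pullback of $p$. It is therefore open, and $d_{jk}^{\ast}$ is admissible. The image of $\mathbf{p}$ under $d_{jk}^{\ast}$ is canonically isomorphic to a pair $(e_{j}^{\ast}y,e_{k}^{\ast}y,\pi_{jk})$, and $\pi_{12}\circ\pi_{01}=\pi_{02}$. By parts (i)--(iii) of Lemma \ref{family}, $\theta(\mathbf{p})$ thus satisfies the cocycle condition in $\cP_{3}$.

Theorem \ref{JT}(ii) now provides an object $Z$ of $\Phi\A$ and an isomorphism $\xi:p^{\ast}Z\to yX$ such that
\[
\theta(\mathbf{p})\circ d_{0}^{\ast}\xi=d_{1}^{\ast}\xi\circ\pi_{Z}.
\]
By Theorem \ref{square} we may suppose that $Z=yY$. Then $\xi$ is the image under $y$ of an isomorphism $fY\to X$. The displayed equation says that the descent datum on $fY$ obtained by transporting $\theta$ along this isomorphism is canonical at $\mathbf{p}$.
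\end{proof}

\subsection{Adding an independent copy}\label{third}

In the case $\K=\Hpt$, the functor $\B_{2}\to\cP$ which classifies $\mathbf{p}$ is in general not faithful (cf.\ section \ref{exloss}). So Proposition \ref{step1} does not yet identify $\theta$.

The remedy is to use the cocycle condition a second time. Although the universal pair cannot be obtained from $\mathbf{p}$, we show that after a conservative extension it becomes the composite of a pair obtained from $\mathbf{p}$ with the inverse of another one.

\begin{lemma}\label{independent}
There are a Grothendieck topos $\Q$, a faithful admissible functor $k:\B_{2}\to\Q$, and pairs $(ki_{0},w,\rho_{0})$ and $(ki_{1},w,\rho_{1})$ in $\Q$ with the following properties:
\begin{enumerate}[(i)]
\item $\rho_{1}\circ k\iota=\rho_{0}$;
\item each of the two pairs is isomorphic to the image of $\mathbf{p}$ under an admissible functor $\cP\to\Q$.
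\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_{j}=\Phi i_{j}:\Phi\B_{2}\to\Phi\B$ for $j=0,1$. The isomorphism $\iota:i_{0}f\to i_{1}f$ extends to an isomorphism $\bar\iota:s_{0}^{\ast}p^{\ast}\to s_{1}^{\ast}p^{\ast}$. Form the pullback
\[
\xymatrix{
\Q \ar[d]_{q}\ar[rr]^{r} & & \Phi\B\ar[d]^{p}\\
\Phi\B_{2}\ar[rr]^{ps_{0}} & & \Phi\A,}
\]
with its isomorphism $\bar\rho_{0}:q^{\ast}s_{0}^{\ast}p^{\ast}\to r^{\ast}p^{\ast}$. Put
\[
\bar\rho_{1}=\bar\rho_{0}\circ(q^{\ast}\bar\iota)^{-1}:\;q^{\ast}s_{1}^{\ast}p^{\ast}\to r^{\ast}p^{\ast}.
\]
Since $\bar\iota$ is invertible, $(q,r,\bar\rho_{1})$ exhibits the same topos $\Q$ as a pullback of $p$ along $ps_{1}$.

For $j=0,1$, the universal property of $\cP$ gives a geometric morphism $m_{j}:\Q\to\cP$ with isomorphisms $d_{0}m_{j}\cong s_{j}q$ and $d_{1}m_{j}\cong r$, under which $m_{j}^{\ast}\pi$ corresponds to $\bar\rho_{j}$. In the diagram
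\[
\xymatrix{
\Q \ar[d]_{q}\ar[rr]^{m_{j}} & & \cP\ar[d]^{d_{0}}\ar[rr]^{d_{1}} & & \Phi\B\ar[d]^{p}\\
\Phi\B_{2}\ar[rr]^{s_{j}} & & \Phi\B\ar[rr]^{p} & & \Phi\A}
\]
the right-hand square and the outer rectangle are pullbacks. Hence so is the left-hand square.

Set $k=q^{\ast}y$, $w=r^{\ast}y$ and $\rho_{j}=\bar\rho_{j}y$. The morphism $q$ is a pullback of $p$, so it is an open surjection, and $k$ is faithful.

It remains to check that $k$, $w$ and the $m_{j}^{\ast}$ are admissible. If $\K=\Pt$ this is clear, as they are all coherent. Suppose that $\K=\Hpt$. Then $\B_{2}$ is a Heyting pretopos and $q$ is open, so $k$ is a Heyting functor by Proposition \ref{pitts}(ii). Each $i_{j}$ is a Heyting functor, so $s_{j}$ is open by Proposition \ref{pitts}(iii). Therefore its pullback $m_{j}$ is open, and $m_{j}^{\ast}$ is a Heyting functor. So is $w\cong m_{0}^{\ast}d_{1}^{\ast}y$.

Property (i) holds by the definition of $\bar\rho_{1}$. Property (ii) holds because the isomorphisms $d_{0}m_{j}\cong s_{j}q$ and $d_{1}m_{j}\cong r$ restrict along $y$ to an isomorphism between the pairs $m_{j}^{\ast}\mathbf{p}$ and $(ki_{j},w,\rho_{j})$.
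\end{proof}

\begin{proposition}\label{step2}
A descent datum on $fY$ which is canonical at $\mathbf{p}$ is the canonical descent datum.
\end{proposition}

\begin{proof}
Let $\theta$ be such a datum, and take $k$, $w$, $\rho_{0}$, $\rho_{1}$ as in Lemma \ref{independent}. By parts (i) and (ii) of Lemma \ref{family}, the class of pairs at which $\theta$ is canonical is closed under isomorphisms and under images by admissible functors. Hence
\[
\theta(ki_{j},w,\rho_{j})=(\rho_{j})_{Y}\qquad(j=0,1).
\]
Since $\rho_{1}\circ k\iota=\rho_{0}$, parts (ii) and (iii) of the same lemma give
\begin{align*}
(\rho_{1})_{Y}\circ k\theta
&=\theta(ki_{1},w,\rho_{1})\circ\theta(ki_{0},ki_{1},k\iota)\\
&=\theta(ki_{0},w,\rho_{0})\\
&=(\rho_{0})_{Y}=(\rho_{1})_{Y}\circ k\iota_{Y}.
\end{align*}
As $(\rho_{1})_{Y}$ is invertible and $k$ is faithful, $\theta=\iota_{Y}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
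If $f$ is conservative then, for either choice of $\K$, the comparison functor is full and faithful by Proposition \ref{step1}, and essentially surjective by Propositions \ref{step1} and \ref{step2}.

Conversely, $f$ is the composite of the comparison functor with the forgetful functor $\Desc_{\K}(f)\to\B$, which reflects isomorphisms. So $f$ is conservative whenever the comparison functor is an equivalence.
\end{proof}

The theorem also determines the category of descent data of an arbitrary Heyting functor. Recall from \cite{P89} that $f:\A\to\B$ factors as $\A\to\A_{f}\to\B$, where $\A_{f}$ is obtained by adding to the theory of $\A$ all the sentences which $f$ makes true, and the second functor $f'$ is conservative.

\begin{corollary}\label{factor}
For any Heyting functor $f$ between small Heyting pretoposes, we have $\Desc_{\Hpt}(f)\simeq\A_{f}$.
\end{corollary}

\begin{proof}
The models of $\A_{f}$ are the models of $\A$ which satisfy certain axioms, and they have the same isomorphisms. So the pairs for $f$ are the same as the pairs for $f'$, and $\Desc_{\Hpt}(f)\simeq\Desc_{\Hpt}(f')$. Now apply Theorem \ref{main} to $f'$.
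\end{proof}

\begin{remarks}
\leavevmode
\begin{enumerate}[(a)]
\item The fullness of the comparison functor is a form of Beth's theorem, and already follows from Pitts' interpolation theorem \cite{P83}. The new assertion in Theorem \ref{main} is essential surjectivity.

\item Corollary \ref{factor} contains Pitts' conceptual completeness theorem \cite{P89}. Indeed, suppose that in every pair $(u,v,\sigma)$ the isomorphism $\sigma$ extends uniquely to an isomorphism $u\to v$. Then every object of $\B$ carries a unique descent datum, which all arrows respect, and so $\B\simeq\A_{f}$.

\item Our argument does not give a new proof of Makkai's theorem \cite{Mak}. A Boolean descent datum can only be evaluated at pairs in Boolean pretoposes, and $\cP$ need not be Boolean.
\end{enumerate}
\end{remarks}

\subsection{The logical interpretation}

Let $\TT$ be a many-sorted intuitionistic first-order theory with equality over a signature $\Sigma'$, and let $\Sigma$ be a subsignature of $\Sigma'$. Denote by $\TT_{n}$ the union of $n$ copies of $\TT$ which share the sorts and symbols of $\Sigma$ and are otherwise disjoint. We write $X^{j}$ and $\gamma^{j}$ for the $j$-th copy of a sort $X$ and of a formula $\gamma$. If $\theta$ is a formula of $\TT_{2}$, we write $\theta^{jk}$ for the formula of $\TT_{3}$ obtained by reading it in the copies $j$ and $k$.

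\begin{theorem}\label{definability}
Let $X$ be a sort of $\Sigma'$, and let $\theta(x_{0},x_{1})$ be a first-order formula of $\TT_{2}$ such that:
\begin{enumerate}[(i)]
\item $\TT_{2}$ proves that $\theta$ is the graph of a function $X^{0}\to X^{1}$;
\item $\TT$ proves $\theta(x,x)$, the two copies of $\Sigma'$ being identified;
\item $\TT_{3}$ proves $\theta^{01}(x_{0},x_{1})\wedge\theta^{12}(x_{1},x_{2})\Rightarrow\theta^{02}(x_{0},x_{2})$.
\end{enumerate}
Then there are finitely many formulae $\gamma_{l}(\vec{a}_{l},x)$ over $\Sigma'$, where the variables $\vec{a}_{l}$ have sorts in $\Sigma$, such that:
\begin{enumerate}[(a)]
\item $\TT$ proves that the $\gamma_{l}$ are the graphs of jointly surjective partial functions with values in $X$;
\item each formula $\exists x\,(\gamma_{l}(\vec{a},x)\wedge\gamma_{m}(\vec{b},x))$ is equivalent in $\TT$ to a formula over $\Sigma$;
\item $\TT_{2}$ proves
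\[
\theta(x_{0},x_{1})\;\Leftrightarrow\;\bigvee_{l}\exists\vec{a}_{l}\,\bigl(\gamma_{l}^{0}(\vec{a}_{l},x_{0})\wedge\gamma_{l}^{1}(\vec{a}_{l},x_{1})\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\B$ be the syntactic Heyting pretopos of $\TT$, and let $\A$ be that of the theory consisting of the consequences of $\TT$ over $\Sigma$. The canonical functor $f:\A\to\B$ reflects inclusions between definable sets. Since every object is covered by finitely many of these, $f$ is conservative.

By transport of structure, every pair is isomorphic to a model of $\TT_{2}$. So $\B_{2}$ is the syntactic Heyting pretopos of $\TT_{2}$, and similarly $\B_{3}$ is that of $\TT_{3}$. Conditions (i)--(iii) say precisely that $\theta$ is a descent datum on $X$. By Theorem \ref{main} there is an isomorphism of descent data $(fY,\iota_{Y})\cong(X,\theta)$ for some $Y$ in $\A$.

Cover $Y$ by finitely many arrows $V_{l}\to Y$, where each $V_{l}$ is definable over $\Sigma$, and let $\gamma_{l}$ define the graph of the composite $fV_{l}\to fY\cong X$. Then (a) is clear. The formula in (b) defines the image under $f$ of $V_{l}\times_{Y}V_{m}$, which is definable over $\Sigma$. Finally, by the naturality of $\iota$, the function $\theta$ sends the value of $\gamma_{l}^{0}$ at $\vec{a}_{l}$ to the value of $\gamma_{l}^{1}$ at $\vec{a}_{l}$. Together with (a), this gives (c).
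\end{proof}

In particular, all the implications and universal quantifiers in $\theta$ which mix the two copies of the language can be eliminated. The theorem applies equally to any definable set, since such a set can be added to $\Sigma'$ as a new sort.

\section{Examples}\label{ex}

\subsection{The order in Priestley duality}

Theorem \ref{main} reconstructs $\A$ from isomorphisms alone, whereas Priestley duality needs an order. The difference lies in the hypothesis that $f$ is a Heyting functor.

Let $\A$ be the category of functions between finite sets, which is the syntactic pretopos of a single proposition $s$. Let $\B$ be the category of pairs of finite sets, and let $f$ send a function to its domain and codomain. Both categories are Heyting pretoposes and $f$ is coherent and conservative. On subterminal objects, $f$ is the embedding of the three-element chain into the free Boolean algebra on it.

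The complement $(1,0)$ of $fs=(0,1)$ carries a descent datum in $\Pt$, because coherent functors preserve complements and complements are unique. It is not in the image of $f$, since there is no function $1\to0$. So condition (iii) of Theorem \ref{main} can fail for a conservative functor which is merely coherent.

\subsection{The information lost in the pullback of toposes}\label{exloss}

Let $\A$ be the category of finite sets, so that $\Phi\A\simeq\Set$, and let $\B$ be the syntactic Heyting pretopos of a single proposition $s$. In $\Hpt$, the cokernel pair $\B_{2}$ is the syntactic Heyting pretopos of two propositions $s_{0}$ and $s_{1}$, while $\cP=\Phi\B\times\Phi\B$.

Every subterminal object of $\cP$ is a union of rectangles $U\times V$. If such a rectangle is contained in $s_{0}\Rightarrow s_{1}$ then $(U\wedge s)\times V\leq1\times s$, so either $U\wedge s=0$ or $V\leq s$. Therefore $\cP$ validates
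\[
(s_{0}\Rightarrow s_{1})\Rightarrow(\neg s_{0}\vee s_{1}),
\]
which is not intuitionistically provable. The functor $\B_{2}\to\cP$ thus sends a proper subterminal object $S$ to $1$. It is not faithful, since it identifies the two coprojections of $1$ into the pushout $1+_{S}1$. This is why Lemma \ref{independent} is needed.

\subsection{Quotients and the cocycle condition}

Our last two examples concern Theorem \ref{definability}. In both of them $\Sigma$ consists of a single sort $S$, whose equality is decidable.

\begin{enumerate}
\item \emph{Quotients cannot be avoided}.

Let $\TT$ be the theory of a linear order on $S$, and let $X$ be the set of pairs $(x,x')$ with $x\leq x'$. Let $\theta$ relate two such pairs, taken with respect to two linear orders, when they are equal or obtained from each other by transposition. This is a descent datum, and it descends to the object of unordered pairs of elements of $S$.

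That object does not embed in a finite sum of powers of $S$. Indeed, when $S$ is an infinite set, the stabilizer of a two-element subset in the symmetric group is not the pointwise stabilizer of any tuple.

\item \emph{The cocycle condition cannot be dropped}.

Let $\TT$ say that $S$ has exactly five elements, let $\Sigma'$ add a constant $c$, and let $X$ be the complement of $c$. The transposition of $c^{0}$ and $c^{1}$ defines a bijection $X^{0}\to X^{1}$ which satisfies conditions (i) and (ii) of Theorem \ref{definability}.

However, $X$ is not isomorphic to an object of the form $fY$. If it were, the natural action of the symmetric group $S_{4}$ on four points would extend to an action of $S_{5}$. This is impossible, because the alternating group $A_{5}$ is simple of order $60$ and so acts trivially on any set of four points.
\end{enumerate}

\end{document}
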